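\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dg}{\mathrm{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\check{C}}
\newcommand{\cT}{\check{T}}

\title[On the Goresky--Hingston product]{On the Goresky--Hingston product and the Hochschild homology of open Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

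\begin{document}

\begin{abstract}
We compute the Goresky--Hingston product $\circledast$ of a simply connected manifold $M$, closed or not, on the Hochschild homology of an arbitrary dg algebra model of $M$ over any commutative ring. We use this to decide Abbaspour's conjecture that $\circledast$ is the product $\ast$ defined by an open Frobenius model $A$. The conjecture holds for commutative models over a field of characteristic zero, whether or not $M$ is closed. For closed $M$ and any connected symmetric Frobenius model, commutative or not and over any ring, we prove that $x\circledast y=c^{-1}\cap(x\ast y)$, where $c\in HH^0(A,A)$ is the class of the constant loops. The factor cannot be removed: for $S^2$ with coefficients modulo $2$ the two rings are not isomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic models for the string topology operations of Chas and Sullivan \cite{CS} are usually built on the Hochschild complex of a cochain model of the manifold, as in \cite{CJ,FT08}. Abbaspour \cite{Abb} showed that the formulas do not require a non-degenerate pairing. They make sense for a symmetric open Frobenius algebra $(A,\delta)$ of degree $m$. For commutative $A$ he also proved that the relative Hochschild homology is, after a shift, a BV algebra (see also \cite{Kla}). Its product is
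\begin{equation}\label{star}
x\ast y=\sum(-1)^{|1'|+(|1''|+1)|x|}\,1'a_0[a_1,\dots,a_p,1''b_0,b_1,\dots,b_q],
\end{equation}
where $x=a_0[a_1,\dots,a_p]$, $y=b_0[b_1,\dots,b_q]$ and $\delta(1)=\sum 1'\otimes 1''$. He conjectured that, when $A$ models a manifold $M$, this is the Goresky--Hingston product $\circledast$ on $H^*(LM,M)$ \cite{GH}.

Naef and Willwacher \cite{NW} proved the conjecture for closed simply connected manifolds and commutative Poincar\'e duality models with real coefficients; see also \cite{NRW}. Rivera and Wang \cite{RW} defined $\ast$ for noncommutative closed Frobenius algebras and showed that, in the simply connected case, the resulting algebra is invariant under quasi-isomorphisms. Rivera and Takeda \cite{RT} have a model for the coproduct of a closed manifold over any ring. It uses a local pairing on the chains of a fine triangulation, which a Frobenius model does not provide. To our knowledge, $\ast$ and $\circledast$ have not been compared for non-closed manifolds, for noncommutative models, or outside characteristic zero.

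In this paper we make the comparison in all these cases. We isolate the part of a Frobenius structure which exists on every model of every manifold, and call it a saddle (Section 2). A saddle defines a secondary product on Hochschild homology, which for an open Frobenius algebra is $\ast$ (Section 3). Our main result, Theorem \ref{main}, is that for the saddle of a simply connected manifold the secondary product is $\circledast$. The manifold need not be closed, and the model and the coefficient ring are arbitrary.

In Section 5 we draw the consequences for Abbaspour's conjecture. It is true in characteristic zero, for closed and non-closed manifolds alike (Theorem \ref{zero}). For a closed manifold and any connected symmetric Frobenius model, over any ring, the correct formula is
\[
x\circledast y=c^{-1}\cap(x\ast y),
\]
where $c\in HH^0(A,A)\cong H_m(LM)$ is the class of the constant loops (Theorem \ref{frob}). As originally stated, over an arbitrary ring, the conjecture is false. For $M=S^2$ and $A=H^*(S^2;\mathbb F_2)$ the two rings are not even abstractly isomorphic (Theorem \ref{sphere}). This is a counterpart of Menichi's observation \cite{Men} that the BV structures differ in this example; see also \cite{PT}.

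Several ideas used below come from earlier work. The view of the loop coproduct as a secondary operation depending on a trivialization is developed in \cite{RTW,NS}. A saddle is the first term of a pre-Calabi--Yau structure \cite{KTV}, and Gysin maps are treated as module maps in \cite{FT09}. Simple connectivity makes our trivializations unique, except for classes of degree one on a closed manifold. The argument for these classes is a linear analogue of the comparison of two lifts of the Euler characteristic by Naef and Safronov \cite{NS}, and it uses locality in the spirit of \cite{RT}. We give a direct proof. We do not prove that strict Frobenius models exist in new cases (see \cite{LS,CILW} for known ones); Theorem \ref{main} does not need them.

Throughout, $\kk$ is a commutative ring and $M$ is a simply connected oriented smooth manifold of dimension $m\ge2$. It is the interior of a compact manifold $\overline M$, whose boundary may be empty. We write $L=LM$. A \emph{model} of $M$ is a dg algebra, cofibrant as a complex of $\kk$-modules, with a chosen zigzag of dg algebra quasi-isomorphisms to $C^*(M;\kk)$. All gradings are cohomological. The signs are explained in the appendix.

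\section{Open Frobenius algebras and saddles}

Let $A$ be a dg algebra, $\bar A=A/\kk$ and $Q=A\otimes A^{op}$. An $A$-bimodule is a left $Q$-module by $(a\otimes b)v=\pm avb$ and a right $Q$-module by $v(a\otimes b)=\pm bva$. We write $Y=\bigoplus_n A\otimes\bar A[1]^{\otimes n}\otimes A$ for the normalized bar resolution of the left module $A$, and $X$ for any cofibrant resolution of the right module $A$. The Hochschild complex with coefficients in $V$ is $C_*(A,V)=V\otimes_QY$. We put
\[
\cH=HH_*(A,A)=H(X\otimes_QY),
\]
graded by total degree. A class $z\in HH^0(A,A)$ is an endomorphism of $A$ in the derived category $D(Q)$, and $z\cap-$ is the induced endomorphism of $\cH$.

\begin{definition}[\cite{Abb}]
A \emph{symmetric open Frobenius algebra} of degree $m$ is a dg algebra $A$ with a coassociative chain map $\delta:A\to A\otimes A$ of degree $m$ such that $\Delta=\delta(1)=\sum1'\otimes1''$ satisfies
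\[
\delta(a)=(-1)^{m|a|}(a\otimes1)\Delta=\Delta(1\otimes a),\qquad \mathrm{flip}(\Delta)=(-1)^m\Delta .
\]
It is \emph{closed} if $\delta$ has a counit, and \emph{connected} if $A^0=\kk$ and $A^{<0}=0$.
\end{definition}

Applying the flip to the first identity and combining the two results gives
\begin{equation}\label{twist}
\Delta\cdot(a\otimes b)=\pm(b\otimes a)\cdot\Delta .
\end{equation}
This identity has a homotopy invariant meaning. Let $Q_1,Q_2$ be two copies of $Q$. We let $(a_1\otimes b_1)\otimes(a_2\otimes b_2)\in Q_1\otimes Q_2$ act on the right of $A\otimes A$ in two ways:
\[
p\otimes q\mapsto\pm\, b_1pa_1\otimes b_2qa_2,\qquad\qquad p\otimes q\mapsto\pm\, b_2pa_1\otimes b_1qa_2 .
\]
Call the first module $A\boxtimes A$ and the second $T$. Over either $Q_1$ or $Q_2$, the module $T$ is free on $1\otimes1$.

\begin{definition}
A \emph{saddle} of degree $m$ on $A$ is a morphism $\sigma:A\boxtimes A\to T[m]$ in $D(Q_1\otimes Q_2)$. If $A$ is a model of a closed manifold $M$, we call $\sigma$ \emph{oriented} when the class of $\sigma(1\otimes1)$ in $H^m(A\otimes A)=H^m(M\times M)$ is the diagonal class.
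\end{definition}

Saddles can be transported along quasi-isomorphisms of algebras.

\medskip
\noindent\textbf{Example 1:} By \eqref{twist}, a symmetric open Frobenius algebra has the saddle $\sigma_A(p\otimes q)=\Delta\cdot(p\otimes q)$.

\medskip
\noindent\textbf{Example 2:} Every model of $M$ has a saddle $\sigma_M$. It is the restriction $C^*(M^2)\to C^*(M)$ followed by the Gysin map of the diagonal. We construct it in Section 4.
\medskip

Simple connectivity enters through the following lemma.

\begin{lemma}\label{conn}
Let $A$ be a model of $M$.
\begin{enumerate}
\item Evaluation at $1$ is a bijection $HH^j(A,A)\to H^j(M)$ for $j\ge m$.
\item $\cH^0=\kk$, and $u\mapsto Bu=1[u]$ is a bijection $H^2(A)\to\cH^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a complex, $A=\kk\oplus\bar A$, and $\bar A$ is homotopy equivalent to a finite complex of free modules in degrees $2,\dots,m$. So $\Hom(\bar A[1]^{\otimes n},A)$ has cohomology in degrees at most $m-n$. The filtration of the Hochschild cochains by length is complete, so the cochains of positive length have no cohomology in degrees $\ge m$. This gives (1).

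Similarly, $A\otimes\bar A[1]^{\otimes n}$ has cohomology in degrees at least $n$. In degrees $\le1$ the only contributions are $H^0(A)$, for $n=0$, and $1\otimes H^2(A)$, for $n=1$. Both consist of Hochschild cycles, which gives (2).
\end{proof}

\section{Secondary product on Hochschild homology}

Let $A$ be a model of $M$ and let $\sigma$ be a saddle of degree $m$, oriented if $M$ is closed. We represent it by a cocycle $\sigma:X\otimes X\to T$. Put
\[
T_1=T\otimes_{Q_1}Y,\qquad T_2=T\otimes_{Q_2}Y,\qquad W=T\otimes_{Q_1\otimes Q_2}(Y\otimes Y).
\]
These complexes are spanned by words $a[\alpha]b$, by words $b[\beta]a$, and by cyclic words $a[\alpha]b[\beta]$, respectively. Each $T_i$ is a copy of the bar resolution. Its augmentation $r_i:T_i\to A$ induces a quasi-isomorphism $r_i:W\to C_*(A,A)$. The map
\[
h(a[\alpha]b[\beta])=(-1)^{|a|+|\alpha|}a[\alpha,b,\beta]
\]
satisfies $dh+hd=r_1-r_2$. Indeed, all terms cancel except those in which $b$ is multiplied into $a$, and these occur when $\alpha$ or $\beta$ is empty. We identify $H(W)$ with $\cH$ by $r_1$.

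Let $x,y\in X\otimes_QY$ be cycles of positive degree. Tensoring $\sigma$ with $Y$ in one variable gives $Q$-linear cocycles
\[
\sigma_x=\sigma(x\otimes-):X\to T_1,\qquad \sigma^y=\sigma(-\otimes y):X\to T_2 .
\]
Their classes lie in $HH^{>m}(A,A)=0$. Choose primitives $n_x$ and $n^y$, and put
\[
w_1=(n_x\otimes1)(y),\qquad w_2=(-1)^{|x||y|}(n^y\otimes1)(x),\qquad w=\sigma(x\otimes y).
\]
Then $dw_1=dw_2=w$ in $W$, and we define
\begin{equation}\label{bracket}
\langle x,y\rangle_\sigma=[w_2-w_1]\in\cH^{|x|+|y|+m-1}.
\end{equation}
By Lemma \ref{conn}, $n_x$ is unique up to a coboundary unless $M$ is closed and $|x|=1$. In that case we prescribe it as follows. The same prescription, with the variables exchanged, applies to $n^y$.

\subsubsection*{Normalization in degree one:}
Let $M$ be closed. Put $E=\End_\kk(A)$, and let $\lambda:A\to E$ be left multiplication. The complex $A$ is perfect and has $\kk$ as a summand. By Morita invariance, $HH_*(E,E)=\kk$, in degree zero. Let $\cF$ be the homotopy fibre of $\lambda:C_*(A,A)\to C_*(E,E)$, with
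\[
d(x,n)=(dx,\lambda x-dn),\qquad B(x,n)=(Bx,-Bn).
\]
Then $H^2(\cF)=\cH^2$, and there is an exact sequence
\begin{equation}\label{les}
\cH^0\to\kk\to H^1(\cF)\to\cH^1\to0 .
\end{equation}
A class $u\in H^2(A)$ has a unique lift $\tilde u\in H^2(\cF)$, and $B\tilde u$ is a preferred lift of $1[u]\in\cH^1$.

A primitive gives another lift. Consider the $Q_1$-linear map $\sigma'=\sigma(-\otimes1):X\to T[m]$. Choose a chain map $\int:A\to\kk[-m]$ representing the fundamental class. The space of homotopy classes of $Q_1$-linear maps $T[m]\to E$ is $H^{-m}(E)\cong\kk$. It is generated by
\[
\psi(a\otimes b)(f)=\pm\, b\int af ,
\]
and $\psi$ is a quasi-isomorphism by Poincar\'e duality. On the other hand,
\[
\RHom_Q(A,E)\simeq\RHom_A(A,A)\simeq A
\]
has $H^0=\kk\lambda$ and $H^{-1}=0$. Since $\sigma$ is oriented, we can fix the sign of $\psi$ so that $\psi\sigma'-\lambda=dG$. This condition determines $\psi$ up to homotopy, and then $G$ up to a coboundary. A primitive $n$ of $\sigma'(x)$ in $T\otimes_{Q_1}Y$ therefore defines a class
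\begin{equation}\label{class}
[\,x,\ \psi n-Gx\,]\in H^1(\cF).
\end{equation}
Replacing $(\psi,G)$ by $(\psi+dG',G+G'\sigma')$ does not change this class, so it is independent of the choices. By the same uniqueness, it is preserved when $\sigma'$ is changed by a homotopy or composed with a quasi-isomorphism of $Q$-modules, and $n$ is carried along. (A target which is not cofibrant is first resolved.)

We call $n_x$ \emph{normalized} if the class \eqref{class} for $n=n_x(1)$ equals $B\tilde u$, where $[x]=[1[u]]$. From now on \eqref{bracket} is always formed with normalized primitives.

There is a simple test when $A$ is finitely generated over $\kk$. Extend the supertrace by zero to words of positive length. It is then a quasi-isomorphism $\str:C_*(E,E)\to\kk$ which annihilates the image of $B$. After applying it, $\tilde u=[u,0]$ and $B\tilde u=[1[u],0]$. Hence:
\begin{equation}\label{test}
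\begin{gathered}
\text{if $x$ maps to $1[u]\in C_*(A,A)$ and $\str(\psi n_x(1)-Gx)=0$,}\\
\text{then $n_x$ is normalized.}
\end{gathered}
\end{equation}

\begin{proposition}\label{welldef}
The class $\langle x,y\rangle_\sigma$ is defined and depends only on the saddle and on the classes of $x$ and $y$. It is invariant under quasi-isomorphisms of models, and may be computed with any module quasi-isomorphic to $T$.
\end{proposition}

\begin{proof}
Changing a primitive by a coboundary changes $w_2-w_1$ by a coboundary. If $\sigma$ is changed by $dS$, we add $S_x$ and $S^y$ to the primitives, and both $w_i$ change by $S(x\otimes y)$. If $x$ is changed by $dx'$, we add $(-1)^m\sigma_{x'}$ to $n_x$, and both $w_i$ change by $(-1)^m\sigma(x'\otimes y)$ modulo coboundaries. These operations preserve \eqref{class}. The variable $y$ is treated in the same way.

Let $M$ be closed and $|x|=1$. The primitives of $\sigma_x$, modulo coboundaries, form a torsor under $HH^m(A,A)\cong H^m(M)$. The map $\psi$ identifies this group with the term $\kk$ of \eqref{les}. So normalized primitives exist. Two of them differ, modulo coboundaries, by $\sigma_{x'}$ for a cycle $x'$ of degree zero. By the previous paragraph this does not affect \eqref{bracket}.

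The complexes used in \eqref{bracket} are derived tensor products and derived Hom complexes, so they are invariant under quasi-isomorphisms. It remains to compare the normalizations for a surjective quasi-isomorphism $A'\to A$. Its kernel is a contractible summand of the complex $A'$. Let $E''\subset\End(A')$ be the algebra of endomorphisms preserving the kernel. Then $\End(A')\leftarrow E''\to\End(A)$ are quasi-isomorphisms of algebras under $A'$. They identify the complexes $\cF$, the operators $B$ and the classes \eqref{class}.
\end{proof}

We shall evaluate \eqref{bracket} twice by means of one observation. Let $r_1,r_2$ be any chain maps with $r_1-r_2=dh+hd$. If $w=dw_1=dw_2$ and $r_1w_1=r_2w_2=0$, then
\begin{equation}\label{obs}
r_1(w_2-w_1)=(r_1-r_2)w_2=hw+dhw_2 .
\end{equation}

\begin{proposition}\label{strict}
Let $A$ be a connected symmetric open Frobenius algebra of degree $m$ which is a model of $M$. If $M$ is closed, assume that $[\Delta]$ is the diagonal class; then $A$ is closed. For classes of positive degree, $\langle x,y\rangle_{\sigma_A}=x\ast y$.
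\end{proposition}

\begin{proof}
Since $\sigma_A$ is a strict map, $\sigma_x$ depends only on the image of $x$ in $C_*(A,A)$. For a word $x=a_0[\alpha]$ we have $\sigma_x(b)=\sum\pm1'a_0[\alpha]1''b$.

We claim that $r_1\sigma_x=0$. Only the case where $\alpha$ is empty and $|a_0|>0$ needs proof. By \eqref{twist}, the elements $(1\otimes\phi)\Delta$, for $\phi$ a linear form on $A$, span a right ideal. This ideal lies in degrees $\le m$. As $A$ is projective over $\kk$, we may take all the $1'$ in it. So $1'a_01''$, which has degree $>m$, is zero. By symmetry $r_2\sigma^y=0$.

The modules $\ker r_i\subset T_i$ are acyclic, so we can choose $n_x$ and $n^y$ with values in them. Then \eqref{obs} gives $[w_2-w_1]=[h\sigma_A(x\otimes y)]$, and $h\sigma_A(x\otimes y)$ is the right side of \eqref{star}.

Suppose that $M$ is closed. The element $(\int\otimes1)\Delta\in A^0=\kk$ equals $1$. By \eqref{twist}, $\int$ is then a counit and $\psi(\Delta)=\id$. In particular $A$ is finitely generated over $\kk$, and we can take $G=0$. Represent a class of degree one by $x=1[u]$. The functional $\str\circ\,\psi$ on $T_1$ factors through $r_1:T_1\to T\otimes_QA=A$, so it vanishes on $n_x(1)$. By \eqref{test}, $n_x$ is normalized. The same holds for $n^y$.
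\end{proof}

\section{Goresky--Hingston product and the saddle of a manifold}

To define $\sigma_M$ we need cochains on spaces over $M^4$ which carry four strictly commuting actions of a model of $M$. \v{C}ech complexes provide them.

\subsubsection*{\v{C}ech cochains:}
Triangulate $\overline M$. For each vertex $v$, let $D_v$ be the set where the barycentric coordinate of $v$ is at least $1/(m+2)$. The interiors of the $D_v$ cover $\overline M$, and the non-empty intersections of the $D_v$ are star-shaped. Fix a metric and a subdivision $K$, with ordered vertices, in which the $D_v$ are subcomplexes. We take its mesh $\varepsilon$ so small that every set of diameter at most $10\varepsilon$ lies in some $D_v$.

Let $R=C^*(K)$ be the simplicial cochain algebra. In this section $Q$, $X$, $Y$ and $T$ are formed from $R$. The algebra $Q$ has a basis $\kappa^*$ dual to the cells $\kappa$ of $K^2$. A product of two basis elements is zero or, up to sign, dual to a cell having both cells as faces. Put
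\[
N=\bigcup_vD_v^2\subset K^2,\qquad N'=\bigcup_vD_v^4\subset K^4 .
\]
By the nerve theorem, the diagonal embeddings of $\overline M$ in $N$ and $N'$ are homotopy equivalences. The duals of the cells outside $N$ span a dg ideal $I\subset Q$, and we put $Q_N=Q/I$. We define the quotient $Q_{N'}$ of $Q\otimes Q$ in the same way. The maps $\mu(a\otimes b)=ab$ and $\mu^{op}(a\otimes b)=\pm ba$ are dual to diagonal approximations. They induce surjective quasi-isomorphisms $Q_N\to R$, of left and of right $Q$-modules respectively. We take for $X$ a surjective cofibrant resolution of $Q_N$.

For a space $Z$ over $M^n$ and a cell $\kappa=s_1\times\dots\times s_n$ of $K^n$, let $Z_\kappa$ be the preimage of the product of the open stars of the $s_i$. Let
\[
\cC(Z)=\bigoplus_\kappa\kappa^*\otimes C^*(Z_\kappa)
\]
be the total \v{C}ech complex. We call $s_1,\dots,s_n$ its \emph{variables}. It is a dg algebra, where we use the product of $R$ in the odd variables, that of $R^{op}$ in the even variables, and the cup product of singular cochains. It receives $Q$ when $n=2$, and $Q\otimes Q$ when $n=4$.

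By Mayer--Vietoris, $C^*(Z)\to\cC(Z)$ is a quasi-isomorphism of algebras, and the same holds for relative cochains. Hence adding a variable is a quasi-isomorphism. If two coordinates of $Z\to M^n$ coincide, we can \emph{contract} the two variables by multiplying them in $R$. This is a left inverse of adding a variable, so it is a quasi-isomorphism too. For $n=1$, the maps $R\to\cC(M)\leftarrow C^*(M)$ make $R$ a model of $M$.

\subsubsection*{The Jones isomorphism:}
We use the isomorphism of \cite{Jones} in its Eilenberg--Moore form. Let $PM\to M^2$ be the path fibration, with $M\subset PM$ the constant paths. The unit map $Q\to\cC(M)$ factors through a quasi-isomorphism $Q_N\to\cC(M)$. Lift the augmentation $Y\to R$ along $\mu$ to a map $\ell:Y\to Q_N$. Then lift $Y\to Q_N\to\cC(M)$ to a map $Y\to\cC(PM)$. Both lifts are taken $Q$-linear and send $1[\,]1$ to $1$. Multiplication gives
\[
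C_*(R,R)\xleftarrow{\ \mu^{op}\otimes1\ }Q_N\otimes_QY\xrightarrow{\ \Phi\ }\cC(L).
\]
The map $\Phi$ is the Eilenberg--Moore map of $L=M\times_{M^2}PM$, so it is a quasi-isomorphism. We thus identify $\cH$ with $H^*(L)$. Restriction to the constant loops is modelled by the surjection
\[
i=1\otimes\ell:Q_N\otimes_QY\to Q_N .
\]
Since $M$ is a retract of $L$, we have $H^*(L,M)=H(\ker i)\subset\cH$.

\subsubsection*{The saddle:}
Map $M^2$ to $M^4$ by $(p,q)\mapsto(p,q,q,p)$, and put $\cT=\cC(M^2)$. The contraction to $s_4s_1\otimes s_2s_3$ is a quasi-isomorphism from $\cT$ to the two-variable complex of $M^2$, which receives $T$ by a quasi-isomorphism. Both maps are $Q_1\otimes Q_2$-linear, and we identify $\cT$ with $T$ in this way.

Let $\tau\in C^m(M^2,M^2\setminus\dg)$ be a Thom cocycle. In the ideal $\cC(M^2,M^2\setminus\dg)\subset\cT$, the summand of $\kappa$ is zero unless $s_1,\dots,s_4$ are faces of one simplex. So this ideal is a $Q_{N'}$-module, and we can define
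\begin{equation}\label{saddle}
\sigma_M:Q_N\otimes Q_N\longrightarrow Q_{N'}\xrightarrow{\ \tau\cdot\ }\cT .
\end{equation}
This is a saddle, oriented when $M$ is closed. We transport it to all other models.

Let $U\subset M^2$ be a tubular neighbourhood of the diagonal consisting of pairs at distance less than $\varepsilon$. Then $Q_N\otimes Q_N$ maps to $\cC(U)$, and $\sigma_M$ equals the zigzag
\begin{multline}\label{zigzag}
\cC(M^2)\to\cC(M)\xleftarrow{\sim}\cC(U)\xrightarrow{\tau\cdot}\cC(U,U\setminus\dg)\\
\xleftarrow{\sim}\cC(M^2,M^2\setminus\dg)\to\cT ,
\end{multline}
in which the first $M^2$ lies over $M^4$ by $(p,q)\mapsto(p,p,q,q)$.

\subsubsection*{The Goresky--Hingston product:}
We recall the definition of \cite{GH} in the form of \cite[Section 2.5]{NRW}. Let $L'$ be the space of pairs of paths $(\alpha,\beta)$, with $\alpha$ from $p$ to $q$ and $\beta$ from $q$ to $p$. It is fibred over $M^2$, and the preimage of the diagonal is $L\times_ML$. Let $L_1$ and $L_2$ be the subspaces where $\alpha$, respectively $\beta$, is constant. We write $H^*(L';L_1,L_2)$ for the cohomology of the cochains which vanish on both.

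For $x,y\in H^*(L,M)$, the cross product restricts to a class in
\[
H^*(L\times_ML;L_1,L_2)\cong H^*(L'|_U;L_1,L_2).
\]
Multiplication by $\tau$, followed by excision, gives a class $g(x,y)\in H^*(L';L_1,L_2)$. The maps $J_t(\gamma)=(\gamma|_{[0,t]},\gamma|_{[t,1]})$ form a homotopy of maps $L\to L'$, where $J_0$ and $J_1$ identify $L$ with $L_1$ and $L_2$. Let $h_J$ be the associated cochain homotopy, with $dh_J+h_Jd=J_0^*-J_1^*$. Then
\[
x\circledast y=h_J\,g(x,y)\in H^{|x|+|y|+m-1}(L,M).
\]

\begin{theorem}\label{main}
Let $\kk$ be any commutative ring and let $A$ be any model of $M$. Under the Jones isomorphism,
\[
x\circledast y=\langle x,y\rangle_{\sigma_M}\qquad\text{for all }x,y\in H^*(LM,M).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{welldef} we may take $A=R$ and compute with $\cT$. Let $\cT_1$, $\cT_2$ and $\check W$ be the corresponding tensor products. Represent $x$ and $y$ by cycles of $X\otimes_QY$ whose images in $Q_N\otimes_QY$ lie in $\ker i$.

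\subsubsection*{Choice of the primitives:}
Define
\[
\check r_1:\cT_1\to\cC(M),\qquad t\otimes\eta\mapsto t|_M\cdot\ell(\eta),
\]
where $M$ lies diagonally over $M^4$ and $\ell(\eta)$ acts in the variables $1,2$. This map is $Q_2$-linear and surjective. Followed by the contraction to $s_4s_1s_2s_3$, it is the augmentation $r_1$, because $\mu\ell$ is the augmentation of $Y$. So it is a quasi-isomorphism. We have
\[
\check r_1\sigma_x(\xi)=\pm\,\tau|_M\cdot i(x)\cdot\xi=0 .
\]
Hence we can choose $n_x$ with values in the acyclic module $\ker\check r_1$. We define $\check r_2$ and choose $n^y$ in the same way, using the variables $3,4$.

\subsubsection*{Comparison of the products:}
Define $\Psi:\check W\to\cC(L')$ by $t\otimes\eta\otimes\eta'\mapsto t\cdot\eta\cdot\eta'$. Here $\eta$ is pulled back along $\alpha$ into the variables $1,2$, and $\eta'$ along $\beta$ into the variables $3,4$. The restriction of $\Psi$ to $L_1$ is the composite
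\[
\cT_1\otimes_QY\xrightarrow{\check r_1\otimes1}\cC(M)\otimes_QY\longrightarrow\cC(L).
\]
Therefore $J_0^*\Psi$ induces the identification of $H(\check W)$ with $H^*(L)$ given by $r_1$ and the Jones isomorphism. It also follows that $\Psi w_1$ vanishes on $L_1$. Likewise $\Psi w_2$ vanishes on $L_2$.

The cocycle $\Psi w$ vanishes off $L\times_ML$. Over $U$ it equals $\tau\cdot\Phi(x)\cdot\Phi(y)$, where $\Phi(x)$ and $\Phi(y)$ are defined by the same formula as before. This makes sense because $Q_N\otimes Q_N$ maps to $\cC(L'|_U)$. These two cocycles vanish on $L_1$ and $L_2$ respectively. On $L\times_ML$ they restrict to the pullbacks of $x$ and $y$. So $\Psi w$ represents $g(x,y)$.

Both $\cC(L',L_1)$ and $\cC(L',L_2)$ are acyclic. Hence the class of $\Psi w_2-\Psi w_1$ depends only on $g(x,y)$, and it can be computed with singular cochains. Applying \eqref{obs} to $J_0^*$, $J_1^*$ and $h_J$, we obtain $[w_2-w_1]=x\circledast y$.

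This proves the theorem, except that we must show that $n_x$ is normalized when $M$ is closed and $|x|=1$. The proof for $n^y$ is the same. From now on $Q=Q_1$.

\subsubsection*{A cycle of degree one:}
Let $u\in R^2$ be a cocycle with $[x]=[1[u]]$, and put $f=\ell(1[u]1)\in Q_N$. Then $df=\pm(u\otimes1-1\otimes u)$ and $\mu(f)=0$. The element
\[
x=1\otimes(1[u]1)-f\otimes(1[\,]1)\in Q_N\otimes_QY
\]
is a cycle with $i(x)=0$. Its image in $C_*(R,R)$ is $1[u]-\mu^{op}(f)$.

We claim that $\mu^{op}(f)=0$. If $e$ is an edge of $K$, then $u|_e=0$. So the restriction of $f$ to $e\times e$ is a cocycle, and therefore the coboundary of a $0$-cochain. As $\mu$ and $\mu^{op}$ agree on $0$-cochains, $\mu^{op}(f)$ and $\mu(f)$ agree on $e$. This proves the claim. So $x$ maps exactly to $1[u]$, and we use a lift of this cycle to $X\otimes_QY$.

Call an element $v$ of a right $Q$-module $V$ \emph{local} if $vI=0$. Such an element defines a $Q$-linear map $\hat v:Q_N\to V$, $q\mapsto vq$, and $d\hat v=\widehat{dv}$. Since $i(x)=0$,
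\begin{equation}\label{local}
\hat v(x)\in V\otimes_QY\ \text{ maps to zero in }\ V\otimes_QQ_N .
\end{equation}
The elements $\tau\in\cT$ and $\id\in E=\End(R)$ are local, with $\hat\tau=\sigma'$ and $\widehat{\id}=\lambda\mu^{op}$. We now connect them by local homotopies.

\subsubsection*{Local homotopies:}
Call a cell $s_1\times s_2$ \emph{near} if the distance between $s_1$ and $s_2$ is at most $\varepsilon$. Let $Q^{near}\subset Q$ and $\cT^{near}\subset\cT$ be the sums of the summands whose first two variables form a near cell. They are dg ideals consisting of local elements. The map $Q^{near}\to\cT^{near}$ is a quasi-isomorphism, as one sees cell by cell, because products of open stars are contractible. Since $\tau\in\cT^{near}$, we have
\[
\tau=\tau_K+dv,\qquad \tau_K\in Q^{near},\quad v\in\cT^{near}.
\]

Identify $Q$ with $T$, and take for $\int$ the evaluation on the fundamental cycle of $K$. The transpose of $\psi(\tau_K)$ is a chain endomorphism of $C_*(K)$. It preserves the augmentation, because $\psi(\tau_K)(1)=1$. By the formula for $\psi$, it sends a simplex $s$ into the $3\varepsilon$-neighbourhood of $s$. Let $D(s)$ be the intersection of all the $D_v$ which contain this neighbourhood. Then $s\mapsto D(s)$ is an acyclic carrier, and it also carries the identity. The acyclic carrier theorem gives
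\[
\psi(\tau_K)-\id=dv',
\]
where the transpose of $v'$ is carried by $D$.

The element $v'$ is local. Indeed, suppose that $v'\cdot(s_1^*\otimes s_2^*)=\pm\lambda(s_2^*)\,v'\,\lambda(s_1^*)$ is non-zero. Then there is a simplex $s$ meeting $s_2$ with $s_1\subset D(s)$. Also $s_2\subset D(s)$, so $s_1\times s_2\subset N$.

\subsubsection*{End of the proof:}
By \eqref{local}, $\hat\tau_K(x)\in Q\otimes_QY=Y$ lies in the acyclic complex $\ker\ell$. Choose a primitive $n_K\in\ker\ell$. Then $n_K+\hat v(x)$ is a primitive of $\sigma'(x)$ in $\cT_1$, and it lies in $\ker\check r_1$ by \eqref{local}. So it differs from $n_x(1)$ by a coboundary.

The class \eqref{class} may therefore be computed from $\hat\tau_K$, $n_K$ and $G=\widehat{v'}$. Its second entry is $\psi n_K-\widehat{v'}(x)$. By \eqref{local} again, this maps to zero in $E\otimes_QQ_N$, and hence in $E\otimes_QR$. So its supertrace is zero, and $n_x$ is normalized by \eqref{test}.
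\end{proof}

\section{Goresky--Hingston product of open Frobenius models}

We now compare the saddles $\sigma_A$ and $\sigma_M$. Suppose that $M$ is closed and that $A$ is as in Proposition \ref{strict}. The counit of $A$ is a trace \cite[Proposition 2.2]{Abb}. Extended by zero, it defines a functional $\epsilon_A:C_*(A,A)\to\kk[-m]$. Homotopy classes of such functionals form the group $H_m(L)$. The usual duality isomorphism is
\[
HH^0(A,A)\to H_m(L),\qquad z\mapsto\epsilon_A\circ(z\cap-).
\]
Let $\epsilon_M\in H_m(L)$ be the class of the constant loops, and let $c\in HH^0(A,A)$ be its preimage.

\begin{theorem}\label{frob}
Let $A$ be a connected symmetric open Frobenius algebra of degree $m$, over any commutative ring, which is a model of $M$. Let $x,y\in H^*(LM,M)$.
\begin{enumerate}
\item If $\sigma_A=\sigma_M$, then $x\circledast y=x\ast y$.
\item If $M$ is closed and $[\Delta]$ is the diagonal class, then $c$ is invertible and
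\[
x\circledast y=c^{-1}\cap(x\ast y).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{main} together with Proposition \ref{strict}. We prove (2).

\subsubsection*{The saddles differ by a unit:}
The module $T$ is the exterior tensor product of two copies of the bimodule $A$. Let $z\in HH^0(A,A)$ act on the first. The counit identifies the second with $A^\vee[-m]$, so that $T[m]\cong\Hom_\kk(A,A)$. Adjunction gives
\[
\RHom_{Q_1\otimes Q_2}(A\boxtimes A,T[m])\simeq\RHom_Q(A\otimes^{\mathbb L}_AA\otimes^{\mathbb L}_AA,\,A),
\]
naturally in the first factor of $T$. By the counit identity, $\sigma_A$ corresponds to the multiplication map, which is an isomorphism in $D(Q)$. Hence $\sigma_M=(z\otimes1)\sigma_A$ for a unique $z$. Both saddles are oriented, so $z$ fixes $1\in H^0(A)$ and is invertible.

The automorphism $z\otimes1$ of $T$ carries primitives for $\sigma_A$ to primitives for $\sigma_M$, and it preserves the class \eqref{class}. On $H(W)=\cH$ it induces $z\cap-$. Theorem \ref{main} and Proposition \ref{strict} now give
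\[
x\circledast y=z\cap(x\ast y).
\]

\subsubsection*{Identification of the unit:}
Let $Q'$ and $Q''$ be the two copies of $Q$ which act on the first and on the second factor of $T$. Tensoring a saddle $\sigma$ with $Y$ over $Q'$ gives a morphism $A\to C_*(A,A)\otimes A[m]$ in $D(Q'')$. For $\epsilon\in H_m(L)$, compose it with $\epsilon\otimes1$ and call the result $\epsilon\cdot\sigma\in HH^0(A,A)$.

For $\sigma_A$ this is the cochain $[\alpha]\mapsto\sum\pm\,\epsilon(1'[\alpha])1''$. So $\epsilon\mapsto\epsilon\cdot\sigma_A$ is bijective and sends $\epsilon_A$ to $1$. Moreover
\[
\epsilon_M\cdot\sigma_M=(\epsilon_M\circ(z\cap-))\cdot\sigma_A .
\]
If we show that $\epsilon_M\cdot\sigma_M=1$, it follows that $\epsilon_M\circ(z\cap-)=\epsilon_A$, that is, $cz=1$.

We use the model $R$. The algebras $Q'$ and $Q''$ act on $\cT$ in the variables $(1,4)$ and $(3,2)$. Each pair lies over a single point of $M$, so both actions factor through $Q_N$. They give a quasi-isomorphism $Q_N\otimes Q_N\to\cT$. Under it, the map $\cT\otimes_{Q'}Y\to\cT$, $t\otimes\eta\mapsto t\,\ell(\eta)$, becomes $i\otimes1$. Since $\epsilon_M=\int\circ\,i$, formula \eqref{saddle} shows that $\epsilon_M\cdot\sigma_M$ is the composite
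\[
(Q_N\otimes Q_N)\otimes_{Q'}Y\xrightarrow{\ 1\otimes\ell\ }Q_{N'}\xrightarrow{\ \tau\cdot\ }\cT\xleftarrow{\ \sim\ }Q_N\otimes Q_N\xrightarrow{\ \int\otimes1\ }Q_N .
\]
The source and $Q_{N'}$ are both identified with $R$ by the contraction to $s_2s_1s_4s_3$, and the first arrow respects these identifications. The other arrows are linear over $Q_N$, acting in the variables $(3,2)$. For this action the unit map $Q_N\to Q_{N'}$ is a quasi-isomorphism. So the composite is given by an endomorphism of the free module in $D(Q_N)$. It is multiplication by the image of $1$, which is $(\int\otimes1)[\tau]=1$.
\end{proof}

Now let $\kk$ be a field of characteristic zero, and let $\Omega$ denote Sullivan's polynomial forms. The Gysin map of the diagonal is the morphism of $\Omega(M)\otimes\Omega(M)$-modules
\[
\dg_!:\Omega(M)\xleftarrow{\sim}\Omega(U)\xrightarrow{\tau\cdot}\Omega(U,U\setminus\dg)\xleftarrow{\sim}\Omega(M^2,M^2\setminus\dg)\to\Omega(M^2).
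\]
A \emph{commutative open Frobenius model} of $M$ is a connected commutative symmetric open Frobenius algebra $A$, with a zigzag of commutative quasi-isomorphisms to $\Omega(M)$, such that $\delta$ represents $\dg_!$ in $D(A\otimes A)$. For closed $M$ the last condition only says that $[\Delta]$ is the diagonal class, since $\RHom_Q(A,Q[m])\simeq\RHom_Q(A,E)\simeq A$. Such models then exist by \cite{LS}.

\begin{theorem}\label{zero}
Let $A$ be a commutative open Frobenius model of $M$ over a field of characteristic zero. Whether or not $M$ is closed, the Jones isomorphism is an isomorphism of algebras
\[
(\widetilde{HH}_*(A,A),\ast)\cong(H^*(LM,M),\circledast),
\]
where $\widetilde{HH}_*(A,A)$ is the homology of the words of positive length.
\end{theorem}

\begin{proof}
The functors $C^*$ and $\Omega$ are connected by natural quasi-isomorphisms of dg algebras \cite[Section 10]{FHT}. So we may use $\Omega$ in the definition of $\cC$ without changing $\sigma_M$ or the Jones isomorphism. Let $\check R$ be the resulting one-variable complex of $M$. It receives $R$ and $\Omega(M)$ by quasi-isomorphisms.

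Because $\Omega$ is commutative, the maps in \eqref{zigzag}, the contractions and the Eilenberg--Moore map are linear over $\check R$ in each variable. Restrict these actions to $\Omega(M)$ instead of $R$. The \v{C}ech variables can then be dropped. We find that $\sigma_M$ is the multiplication followed by $\dg_!$. We also find that restriction to the constant loops is the projection $C_*(A,A)\to A$ onto the words of length zero.

For commutative $A$ we have $\sigma_A(a\otimes b)=\delta(ab)$. Hence $\sigma_A=\sigma_M$, and Theorem \ref{frob}(1) applies.
\end{proof}

The correction in Theorem \ref{frob}(2) is needed even for a commutative model. The algebra $A=\mathbb F_2[u]/(u^2)$, with $|u|=2$, is the normalized cochain algebra of a $2$-simplex with its boundary collapsed. With $\Delta=1\otimes u+u\otimes1$, it is a commutative Frobenius model of $S^2$.

\begin{theorem}\label{sphere}
For this model, the graded rings $(\widetilde{HH}_*(A,A),\ast)$ and $(H^*(LS^2,S^2;\mathbb F_2),\circledast)$ are not isomorphic. In particular $c\neq1$.
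\end{theorem}

\begin{proof}
The Hochschild differential is zero. The words $e_j=1[u,\dots,u]$ and $f_j=u[u,\dots,u]$ of length $j$ form a basis, and their degrees are $j$ and $j+2$. The only non-zero relative classes of degrees $1$ and $2$ are $e_1$ and $e_2$. By \eqref{star}, $e_j\ast e_l=e_{j+l+1}$. Hence
\[
e_1\ast e_1\ast e_1=e_2\ast e_2 .
\]

On the topological side we use the following theorem of Goresky and Hingston \cite[Introduction and \S14]{GH}. Suppose that all geodesics of $M$ are closed, simply periodic and of the same prime length. Then $(H^*(LM,M;\mathbb F_2),\circledast)$ has a decreasing multiplicative filtration whose associated graded ring is $H^*(SM;\mathbb F_2)[t]_{\ge1}$, where $SM$ is the unit tangent bundle.

For the round $S^2$ we have $SM=\mathbb RP^3$, with cohomology $\mathbb F_2[w]/(w^4)$. The monomial $w^jt^r$ has filtration $r$ and degree $2r-1+j$. So the unique non-zero classes $x_1$ and $x_2$ of degrees $1$ and $2$ have leading terms $t$ and $wt$. The classes $x_1\circledast x_1\circledast x_1$ and $x_2\circledast x_2$ have the non-zero leading terms $t^3$ and $w^2t^2$. These lie in different filtrations, so the two classes are different.

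If $c$ were $1$, then $\epsilon_M=\epsilon_A$, so $x_1=e_1$ and $x_2=e_2$. Theorem \ref{frob} would then make the two classes equal.
\end{proof}

\begin{remark}
Here $HH^0(A,A)$ is spanned by $1$ and the cochain $\zeta:[u,u]\mapsto u$. So $c=c^{-1}=1+\zeta$, and $\zeta\cap e_j=f_{j-2}$ for $j\geq2$. Theorem \ref{frob} then gives the whole ring. For instance $x_1=e_1$, $x_2=e_2+f_0$, and
\[
x_1\circledast x_1\circledast x_1=e_5,\qquad x_2\circledast x_2=e_5+f_3 .
\]
\end{remark}

\appendix
\section{Signs and conventions}

\begin{enumerate}
\item \textbf{Koszul rule}: Unspecified signs in module structures, products and contractions are Koszul signs. We put $V[m]^j=V^{j+m}$ and $df=d\circ f-(-1)^{|f|}f\circ d$. A word $\alpha=[a_1,\dots,a_p]$ has degree $\sum(|a_i|-1)$. The Hochschild differential is that of \cite{Abb}.

\item \textbf{The product $\ast$}: For commutative $A$ we have $\delta(a_0)=\sum(-1)^{|1''||a_0|}1'a_0\otimes1''$. So \eqref{star} equals
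\[
\sum(-1)^{|a_0'|+(|a_0''|+1)|\alpha|}a_0'[\alpha,a_0''b_0,\beta],
\]
which is the formula of \cite[Theorem 6.1]{Abb}.

\item \textbf{Orientations}: For closed $M$, the sign of the Thom class is fixed by $(\int\otimes1)[\tau]=1$. Other conventions for $\circledast$ in the literature differ from ours by a sign depending only on $m$ and the degrees.

\item \textbf{Models}: Over a field every complex is cofibrant. In general, two models of $M$ are connected by surjective quasi-isomorphisms from a common cofibrant dg algebra.

\item \textbf{Eilenberg--Moore theorem} \cite{GM}: Let $Z\to Z_0$ be a fibration with simply connected base, and let $Z'\to Z_0$ be a map. Suppose that these spaces and the fibre have finitely generated integral homology in each degree. Then
\[
C^*(Z')\otimes^{\mathbb L}_{C^*(Z_0)}C^*(Z)\to C^*(Z'\times_{Z_0}Z)
\]
is a quasi-isomorphism over $\mathbb Z$. The statement for $\Phi$ over any $\kk$ follows by extension of scalars.
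\end{enumerate}

\end{document}
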